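\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathbf i}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{On the number of planar central configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palmore announced in 1975 that $n$ positive masses have at least $(n-2)!\,(2^{n-1}(n-2)+1)$ planar central configurations when all of them are nondegenerate. We disprove this for every large $n$, and find the asymptotically sharp bound when one mass dominates. We also prove that $n$ equal masses have at least $\exp(n^{1/3-o(1)})$ geometrically distinct planar central configurations.
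\end{abstract}

\textbf{2020 AMS Subject Classification}: 70F10, 70F15, 37N05.

\tableofcontents

\section{Introduction}

We study how many central configurations the planar $n$-body problem has when $n$ is large. Our approach is to confine some of the bodies to a narrow ring, where they group into short radial chains. If the ring is produced by a dominant mass, all central configurations can be counted, and this answers in the negative the open question raised by Albouy in \cite{Alb}. If it is produced by a regular polygon, we obtain superpolynomially many central configurations of equal masses.

Central configurations are the shapes of the rigidly rotating solutions of Newton's equations. They also govern collisions and the changes in the topology of the integral manifolds \cite{Sm70}. For positive masses $m=(m_1,\dots,m_n)$, let $\cN(m)$ be the number of planar central configurations of labeled bodies, up to orientation-preserving similarities. We call $m$ \emph{regular} if all of them are nondegenerate.

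Smale's sixth problem \cite{Sm98} asks whether $\cN(m)$ is always finite. For four bodies this is a theorem of Hampton and Moeckel \cite{HM}, extended to all nonzero masses by Yu and Zhu \cite{YZ}. For five bodies, Albouy and Kaloshin \cite{AK} left a set of masses of codimension two, which is treated in the recent preprints \cite{To,CT,LL}.

Much less is known about the size of $\cN(m)$. There are $n!/2$ collinear configurations \cite{Mou}, and for regular masses Morse theory gives a lower bound of order $n!\log n$ \cite{Mc}. Palmore \cite{Pa} announced, without proof, the far stronger bound
\begin{equation}\label{palmore}
\cN(m)\ \ge\ (n-2)!\,\bigl(2^{n-1}(n-2)+1\bigr)\qquad\text{for all regular } m .
\end{equation}
The right side equals $5$, $34$, $294$ for $n=3,4,5$. It is also the number produced by Xia's construction \cite{Xia} for masses $m_1\gg m_2\gg\dots\gg m_n$. Albouy \cite{Alb} asked whether \eqref{palmore} is correct.

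For equal masses it is natural to count shapes. Let $\mathcal S(n)$ be the number of planar central configurations of $n$ equal masses, up to all similarities and all permutations of the bodies. It is known for $n\le7$ \cite{MZ}, and symmetry provides many examples for every $n$ \cite{Mon}. We know of no earlier superpolynomial lower bound for it.

Our main results are the following two theorems.

\begin{theorem}\label{thm:few}
There are regular mass vectors $m^{(n)}\in\R_+^n$ such that, as $n\to\infty$,
\[
\cN(m^{(n)})=(1+o(1))\,2^{n-1}(n-2)! .
\]
Thus \eqref{palmore} fails for every sufficiently large $n$, by a factor asymptotic to $n$.
\end{theorem}

\begin{theorem}\label{thm:many}
There is $c>0$ such that $\mathcal S(n)\ge\exp\bigl(c\,n^{1/3}/\log^3n\bigr)$ for all sufficiently large $n$.
\end{theorem}

The count in Theorem \ref{thm:few} cannot be lowered by masses of the same kind:

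\begin{theorem}\label{thm:dom}
Let $n\ge3$, $\mu\in\R_+^{n-1}$ and $m=(1,\epsilon\mu)$. For all sufficiently small $\epsilon>0$,
\[
\cN(m)\ge(2^{n-1}-1)(n-2)! .
\]
If $\mu$ lies outside a proper algebraic subset, then for all sufficiently small $\epsilon$ the vector $m$ is regular, and $\cN(m)$ is finite and given by formula \eqref{formula}.
\end{theorem}

These results do not solve Smale's problem for arbitrary masses. We also do not compute the first $n$ for which \eqref{palmore} fails, and we do not decide whether $\mathcal S(n)$ grows exponentially.

Several tools come from earlier work. The limit problem on the circle is due to Hall \cite{Hall}; see also \cite{CLN,Mo94}. Clusters of small masses were studied in \cite{Xia,Mo97,CCLM}, and adding masses one at a time is Xia's idea. The skew-symmetric matrix of Section \ref{sec:nondeg} appears in \cite{RS}, and its collinear analogue in \cite{AM}. The Fourier decomposition at a regular polygon is classical; see \cite{Mo95}.

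Section \ref{sec:pre} fixes the notation. In Section \ref{sec:sing} we classify the limits of central configurations with a dominant mass. In Section \ref{sec:nondeg} we show that the limit problem is nondegenerate for generic masses, which gives Theorem \ref{thm:dom}. Theorems \ref{thm:few} and \ref{thm:many} are proved in Sections \ref{sec:few} and \ref{sec:many}. The computations for the polygon are in the Appendix.

\section{Preliminaries}\label{sec:pre}

Distinct points $q_i\in\mathbb C$, with center of mass $q_c$ and distances $r_{ij}=|q_i-q_j|$, form a central configuration if for some $\lambda>0$
\begin{equation}\label{cc}
\lambda(q_i-q_c)=\sum_{j\ne i}m_j\frac{q_i-q_j}{r_{ij}^3}\qquad\text{for all } i .
\end{equation}
After a dilation $\lambda=\sum m_j$. Then \eqref{cc} says that $q$ is a critical point of
\begin{equation}\label{F}
\sum_{i<j}m_im_j\,\varphi(r_{ij}),\qquad \varphi(r)=\frac1r+\frac{r^2}2 .
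\end{equation}
The configuration is \emph{nondegenerate} if the kernel of the Hessian of \eqref{F} consists only of infinitesimal translations and rotations.

As in \cite{AK,YZ}, we write $a\prec b$ if $a/b\to0$, $a\preceq b$ if $a/b$ is bounded, $a\approx b$ if $a\preceq b\preceq a$, and $a\sim b$ if $a/b\to1$. The letter $C$ denotes absolute constants.

\subsection{Coorbital configurations}

Set
\[
g(t)=\frac1{2|\sin(t/2)|},\qquad f(t)=\varphi\bigl(2|\sin(t/2)|\bigr)=g(t)+1-\cos t .
\]
For $0<t\le\pi$ one has $g'(t)\le0$, $g'(\pi)=0$, and
\begin{equation}\label{gest}
|g'(t)|\le Ct^{-2},\qquad t|g'(t)|\ge t^{-1}-C,\qquad g''(t)\ge g(t)^3\ge t^{-3}.
\end{equation}

\begin{definition}
Let $\mu\in\R_+^l$. A \emph{coorbital configuration} is a critical point $\theta\in(\R/2\pi\mathbb Z)^l$, with distinct entries, of
\[
W_\mu(\theta)=\sum_{i<j}\mu_i\mu_jf(\theta_i-\theta_j).
\]
Their number up to rotation is $\nu(\mu)$; for $l=1$ it is $1$. We say that $\mu$ is \emph{Morse} if at each of them the Hessian of $W_\mu$ has a one-dimensional kernel.
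\end{definition}

The $l$ open arcs between consecutive bodies are called \emph{gaps}. Let $d_{ij}\le\pi$ be the arc distance from $\theta_i$ to $\theta_j$, and let $M=\sum\mu_i$. For $x$ in a gap, define the \emph{pressure}
\[
P(x)=\sum\mu_i\mu_j|g'(d_{ij})|,
\]
summed over the pairs $\{i,j\}$ whose shorter arc contains $x$.

\begin{lemma}\label{lem:pressure}
At a coorbital configuration, $|P(x)-P(y)|\le M^2$ for all $x,y$, and $\mu_i\mu_j|g'(d_{ij})|\le Cl^2M^2$ for all $i\ne j$.
\end{lemma}

\begin{proof}
The function $P$ is constant on each gap. Its jump at $\theta_i$ is
\[
\sum_{j\ne i}\mu_i\mu_jg'(\theta_i-\theta_j)=-\sum_{j\ne i}\mu_i\mu_j\sin(\theta_i-\theta_j),
\]
which has modulus at most $\mu_iM$. On the longest gap $P\le Cl^2M^2$ by \eqref{gest}, so such a bound holds everywhere.
\end{proof}

Thus coorbital configurations stay away from collisions, locally uniformly in $\mu$. In particular, the Morse vectors form an open set, on which $\nu$ is finite and locally constant.

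\begin{lemma}[\cite{CLN}, after \cite{Hall}]\label{lem:hall}
If $K$ is sufficiently large, every coorbital configuration of $K$ equal masses is a regular polygon.
\end{lemma}

This lemma is needed only for the constant $1+o(1)$ in Theorem \ref{thm:few}. Without it our proof gives $O(2^n(n-2)!)$, which already contradicts \eqref{palmore}.

\section{Singular sequences with a dominant mass}\label{sec:sing}

Let $N=n-1$ and $m=(1,\epsilon\mu_1,\dots,\epsilon\mu_N)$, with $\mu$ fixed. Place the heavy body at the origin and the others at $q_i=\rho_ie^{\ii\theta_i}$. Dividing \eqref{F} by $\epsilon$, we must count, up to rotation, the critical points of
\[
F_\epsilon=\sum_i\mu_i\varphi(\rho_i)+\epsilon\sum_{i<j}\mu_i\mu_j\varphi(r_{ij}).
\]
They are the solutions of
\begin{equation}\label{eq}
(1-\rho_i^{-3})q_i+\epsilon\sum_{j\ne i}\mu_j(1-r_{ij}^{-3})(q_i-q_j)=0,\qquad i=1,\dots,N .
\end{equation}
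A \emph{singular sequence} here means a sequence of solutions with $\epsilon\to0$.

Put $\eta=\epsilon^{1/3}$. For a partition $\cP$ of $\{1,\dots,N\}$, let $\mu^\cP$ be the vector of the total masses of its blocks. We use the coordinates
\begin{equation}\label{coord}
q_i=(1+\eta x_i)\,e^{\ii(\theta_B+\eta y_i)}\quad(i\in B\in\cP),\qquad \sum_{i\in B}\mu_iy_i=0 .
\end{equation}

\subsection{Main estimates}

\begin{lemma}\label{lem:limit}
Every singular sequence has a subsequence with the following property, for some partition $\cP$. The $\theta_B$ tend to distinct points of the circle, $y\to0$, and the $x_i$ have finite limits which are distinct within each block.
\end{lemma}

\begin{proof}
We pass to subsequences freely, so that all ratios considered below converge in $[0,\infty]$.

\textbf{Step 1: $\rho_i\to1$.} Call $i$ and $j$ equivalent if $r_{ij}\prec\rho_i$, and let $\bar\rho=\max\rho_i$. Multiply \eqref{eq} by $\mu_i$ and sum over one class, whose radii are all asymptotic to some $\rho$. The internal terms cancel, and the terms coming from other classes are $O(\epsilon\bar\rho+\epsilon\rho^{-2})$. Hence
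\[
\rho-\rho^{-2}=o(\rho+\rho^{-2})+O(\epsilon\bar\rho).
\]
For the class of the farthest body this gives $\bar\rho\to1$. It then gives $\rho\to1$ for every class.

\textbf{Step 2: $r_{ij}\succeq\eta$ and $\rho_i-1\preceq\eta$.} Suppose that the smallest distance $\delta$, attained at a body $k$, satisfies $\delta\prec\eta$. Let $A$ be the set of bodies within $O(\delta)$ of $q_k$, and $q_A$ its center of mass. Take the scalar product of \eqref{eq} with $\mu_i(q_i-q_A)$ and sum over $A$.

The first terms contribute $O(\delta^2)$, because $(1-|q|^{-3})q$ is Lipschitz near the unit circle and $\sum_A\mu_i(q_i-q_A)=0$. The bodies outside $A$ contribute $o(\epsilon/\delta)$. The internal terms contribute $\epsilon\sum\mu_i\mu_j(r_{ij}^2-r_{ij}^{-1})\approx\epsilon/\delta$. Since $\delta^2\prec\epsilon/\delta$, this is a contradiction. So $r_{ij}\succeq\eta$, and \eqref{eq} gives $\rho_i-1\preceq\epsilon\eta^{-2}=\eta$.

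\textbf{Step 3: the clusters are radial.} Let the blocks of $\cP$ be the sets of bodies with a common limit. Fix a block $B$ and $k\in B$, and let $\Theta\to0$ be the largest angular separation in $B$. The angular part of \eqref{eq} is
\[
\sum_{j\ne i}\mu_i\mu_j(1-r_{ij}^{-3})\rho_i\rho_j\sin(\theta_i-\theta_j)=0 .
\]
Multiply by $\theta_i-\theta_k$ and sum over $i\in B$. The external terms are $O(\Theta)$. An internal pair contributes
\[
\mu_i\mu_j(1-r_{ij}^{-3})\rho_i\rho_j(\theta_i-\theta_j)\sin(\theta_i-\theta_j)\le0 .
\]
Keeping only the extreme pair, we get $\Theta^2(\Theta+\eta)^{-3}=O(\Theta)$, hence $\Theta\preceq\eta^3$. Thus $y\to0$, and Step 2 gives the assertion about $x$.
\end{proof}

\subsection{The counting formula}

\begin{proposition}\label{prop:count}
For every $\mu$ and all small $\epsilon$ we have $\cN(m)\ge(2^N-1)(N-1)!$. If $\mu^\cP$ is Morse for every $\cP$, then for all small $\epsilon$ the vector $m$ is regular and
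\begin{equation}\label{formula}
\cN(m)=\sum_{\cP}\nu(\mu^\cP)\prod_{B\in\cP}|B|! .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\cP$, write $\xi=(x,y)$ and $\theta=(\theta_B)$, and remove the rotation by setting one $\theta_B$ equal to $0$. In the coordinates \eqref{coord},
\[
F_\epsilon=\tfrac32\sum\mu_i+\eta^2H(\xi,\eta)+\eta^3\widetilde W(\theta,\xi,\eta),
\]
where $\widetilde W$ collects the pairs in different blocks. Both $H$ and $\widetilde W$ are analytic at $\eta=0$ away from collisions. We have $\widetilde W(\theta,\xi,0)=W_{\mu^\cP}(\theta)$ and
\[
H(\xi,0)=\frac32\sum_i\mu_ix_i^2+\sum_B\ \sum_{i<j\in B}\frac{\mu_i\mu_j}{\sqrt{(x_i-x_j)^2+(y_i-y_j)^2}} .
\]

Choose an order of the $x_i$ within each block. On the corresponding part of $\{y=0\}$, the function $H(\cdot,0)$ is strictly convex and proper. Its unique minimum $\xi_0$ is a critical point of $H(\cdot,0)$, since this function is even in $y$. The Hessian at $\xi_0$ is positive definite in $x$, negative definite in $y$, and has no mixed terms.

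The critical point equations are $\eta^{-2}\partial_\xi F_\epsilon=0$ and $\eta^{-3}\partial_\theta F_\epsilon=0$. At $\eta=0$ they decouple into $\partial_\xi H=0$ and $\partial_\theta W_{\mu^\cP}=0$. If $\mu^\cP$ is Morse, the implicit function theorem gives exactly one solution near each pair formed by some $\xi_0$ and a coorbital configuration, and this solution is nondegenerate. By Lemma \ref{lem:limit} there are no other solutions for small $\epsilon$. This proves \eqref{formula}.

For arbitrary $\mu$, solve only the equation for $\xi$, with $\theta$ in a large compact set. The solution lies within $O(\eta)$ of the critical point of $H(\cdot,\eta)$ near $\xi_0$. So the reduced function is $\mathrm{const}(\eta)+\eta^3(W_{\mu^\cP}(\theta)+O(\eta))$. As $W_{\mu^\cP}\to\infty$ at collisions, the reduced function has a local minimum for every cyclic order of the blocks.

There are $\frac{N!}{l!}\binom{N-1}{l-1}$ partitions into $l$ internally ordered blocks, each with $(l-1)!$ cyclic orders. The product of these numbers is $(N-1)!\binom Nl$. Summing over $l\ge1$ gives the lower bound.
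\end{proof}

\begin{remark}
If $\nu$ were $(2l-1)(l-1)!$ for all partitions with $l$ blocks, formula \eqref{formula} would give exactly the right side of \eqref{palmore}. We shall choose masses for which a typical cyclic order carries one coorbital configuration instead of $2l-1$.
\end{remark}

\section{Nondegeneracy of coorbital configurations}\label{sec:nondeg}

\begin{theorem}\label{thm:morse}
For every $l$ there is a nonzero real polynomial $D_l$ such that each $\mu\in\R_+^l$ with $D_l(\mu)\ne0$ is Morse.
\end{theorem}

The linear maps $\mu\mapsto\mu^\cP$ are onto, so this theorem and Proposition \ref{prop:count} imply Theorem \ref{thm:dom}.

Let $\Gamma(\theta)$ be the skew-symmetric matrix with off-diagonal entries $f'(\theta_i-\theta_j)$. The coorbital equations read $\Gamma(\theta)\mu=0$. They are linear in the masses, and the proof makes use of masses of either sign. To real masses $\mu$ at positions $\theta$ we attach the potential
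\begin{equation}\label{V}
V(x)=\sum_j\mu_jf(x-\theta_j).
\end{equation}

\subsection{Generic positions}

Let $\Omega_s=\{\theta_1<\dots<\theta_s<\theta_1+2\pi\}$.

\begin{lemma}\label{lem:pf}
The following holds on an open dense subset of $\Omega_s$. If $s$ is even, $\Gamma(\theta)$ is invertible. If $s$ is odd, $\Gamma(\theta)$ has rank $s-1$, and for a nonzero $\mu$ in its kernel all zeros of $V'$ in the gaps are simple.
\end{lemma}

\begin{proof}
As $\Omega_s$ is connected, an analytic function which is nonzero at one point is nonzero on an open dense set. We argue by induction, appending to $s-2$ given points the two points $\theta_{s-1}=\alpha$ and $\theta_s=\alpha+\delta$, with $\delta\to0^+$. Above the diagonal, the only unbounded entry of $\Gamma$ is then $f'(-\delta)\sim\delta^{-2}$. For even $s$, it follows that $\delta^2\operatorname{Pf}\Gamma$ tends to the Pfaffian of the first $s-2$ points. This settles the even case.

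Let $s$ be odd, and let $\mu_j$ be $(-1)^j$ times the Pfaffian of $\Gamma$ without row and column $j$. Then $\Gamma\mu=0$, and $\mu\ne0$ exactly when the rank is $s-1$. By cyclic relabeling it suffices to treat the gap $(\theta_s,\theta_1+2\pi)$. There $V'$ coincides with the meromorphic function of period $4\pi$
\[
E(x)=\sum_j\mu_j\psi(x-\theta_j),\qquad \psi(t)=\sin t-\frac{\cos(t/2)}{4\sin^2(t/2)} .
\]
In terms of $\zeta=e^{\ii x/2}$,
\[
E=\frac{Q(\zeta)}{\zeta^2\prod_j(\zeta^2-e^{\ii\theta_j})^2},\qquad \deg Q\le4s+4,
\]
and the coefficients of $Q$ are analytic in $\theta$. We claim that for some $\theta$ the function $E$ has $4s+4$ distinct isolated zeros modulo $4\pi$, none of them at $\theta_j$ or $\theta_j+2\pi$. Then the discriminant of $Q$ is not identically zero, and the lemma follows.

For $s=1$, the zeros of $\psi$ are given by $\cos(t/2)=0$ or $8\sin^3(t/2)=1$. There are eight of them.

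Suppose the claim holds for $s-2$ points, with function $E_0$. Choose a real $\alpha$ in their last gap with $E_0(\alpha)E_0(\alpha+2\pi)\ne0$, and multiply $\mu$ by $\delta^2$. The first $s-2$ masses tend to the old ones. The last two rows of $\Gamma\mu=0$ then give
\[
\mu_{s-1}\sim\delta^2E_0(\alpha),\qquad \mu_s\sim-\delta^2E_0(\alpha).
\]
Away from $\alpha$ and $\alpha+2\pi$ we have $E\to E_0$, so the $4s-4$ old zeros persist. Moreover, $E(\alpha+\delta y)$ and $E(\alpha+2\pi+\delta y)$ both converge, locally uniformly for $y\ne0,1$, to functions of the form
\[
a+b\bigl(y^{-2}-(y-1)^{-2}\bigr),\qquad a,b\in\R\setminus\{0\}.
\]
At a critical point of such a function $|y|=|y-1|$. Hence $y-1=-\bar y$, and the value has real part $a\ne0$. So its four zeros are simple. By Hurwitz's theorem $E$ has eight more zeros, which proves the claim.
\end{proof}

\subsection{Generic masses}

\noindent\emph{Proof of Theorem \ref{thm:morse}}:
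By relabeling and rotating, it suffices to consider configurations with $0<\theta_1<\dots<\theta_l<2\pi$. In the variables $\tan(\theta_j/4)$ the equations are rational. So the set of $\mu$ admitting a degenerate configuration is semialgebraic, and we must show that it has empty interior.

Suppose not. By semialgebraic choice there is a smooth family $\theta(\mu)$ of degenerate configurations over an open set of masses. Adding small rotations, we obtain a manifold $Z$ of pairs $(\mu,\theta)$ of dimension $l+1$.

Let $v$ be in the kernel of the Hessian at a point of $Z$, and set $w_i=\mu_iv_i$. Differentiate the identity $\nabla W_\mu(\theta(\mu))=0$ with respect to $\mu$ and pair the result with $v$. This gives $\Gamma w=0$. Hence on $Z$ the linear system
\begin{equation}\label{lin}
\Gamma(\theta)w=0,\qquad \sum_{j\ne i}f''(\theta_i-\theta_j)(w_i\mu_j-w_j\mu_i)=0\quad(1\le i\le l)
\end{equation}
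has at least two independent solutions $w$.

Shrink $Z$ so that the projection $(\mu,\theta)\mapsto\theta$ has constant rank $s\ge1$, and so that the map to the angles $(\theta_j)_{j\in S}$ is a submersion for some set $S$ of $s$ indices. Choose a point of $Z$ at which these $s$ angles satisfy Lemma \ref{lem:pf}, and fix its $\theta$.

The fiber of $Z$ over $\theta$ has dimension $l+1-s$ and lies in $\ker\Gamma$. So $\operatorname{rank}\Gamma\le s-1$. By Lemma \ref{lem:pf}, $s$ is odd, and both $\Gamma$ and its principal submatrix $\Gamma_S$ have rank $s-1$. The fiber is therefore open in $\ker\Gamma$. Having two independent solutions of \eqref{lin} is an algebraic condition on $\mu$, so it holds for \emph{every} $\mu\in\ker\Gamma$.

The columns of $\Gamma$ indexed by $S$ are dependent, so we may take $\mu\ne0$ in $\ker\Gamma$ supported on $S$. For $i\notin S$ its potential satisfies $V'(\theta_i)=0$, and thus $V''(\theta_i)\ne0$ by Lemma \ref{lem:pf}. The second equation of \eqref{lin} reads $w_iV''(\theta_i)=0$. Hence every solution $w$ is supported on $S$ and lies in the line $\ker\Gamma_S$. This is a contradiction. \hfill$\Box$

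\section{The number of central configurations with a dominant mass}\label{sec:few}

For a coorbital configuration $\theta$ of $l$ positive masses, let $z(\theta)$ be the number of zeros of $V'$ in the gaps, counted with multiplicity, where $V$ is given by \eqref{V}. These zeros are the equilibria of an additional massless body. Each gap contains at least one.

\subsection{Equilibria of a massless body}

\begin{lemma}\label{lem:z}
One always has $z(\theta)\le7l$. There is an absolute constant $C_0$ such that $z(\theta)=l$ whenever $\sum_{i<j}\mu_i\mu_j/d_{ij}\ge C_0M^2$.
\end{lemma}

\begin{proof}
All even derivatives of $g$ are positive, because $g(\pi+t)=\frac12\sec(t/2)$ for $|t|<\pi$. So $u=V''$ satisfies $u''+u>0$ on each gap. On an open interval of length at most $\pi$ centered at $x_0$, put $w=\cos(x-x_0)$. Then $(w^2(u/w)')'=w(u''+u)>0$, and $u$ has at most two zeros there by Rolle's theorem. Three such intervals cover a gap, so $V'$ has at most seven zeros in it.

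For the second assertion take $M=1$, and suppose $V''(x)\le0$ at some $x$. Let $d_j$ be the arc distance from $x$ to $\theta_j$. By \eqref{gest} we have $\sum\mu_jd_j^{-3}\le1$, hence $\sum\mu_j/d_j\le1$. The pairs contributing to $P(x)$ have $d_{ij}=d_i+d_j$, so
\[
P(x)\le C\sum_{i<j}\frac{\mu_i\mu_j}{d_id_j}\le C .
\]
By Lemma \ref{lem:pressure}, $P\le C+1$ everywhere. On the other hand,
\[
\int_0^{2\pi}P=\sum_{i<j}\mu_i\mu_jd_{ij}|g'(d_{ij})|\ge\sum_{i<j}\frac{\mu_i\mu_j}{d_{ij}}-C .
\]
This is impossible if $C_0$ is large. So $V''>0$, and each gap contains exactly one zero of $V'$, which is simple.
\end{proof}

\begin{lemma}\label{lem:add}
Let $\mu$ be Morse and let $t>0$ be small. Each coorbital configuration of $(\mu,t)$ can be assigned to a coorbital configuration $\theta$ of $\mu$ in such a way that, up to rotation, at most $z(\theta)$ are assigned to $\theta$, and each of them has $z\le z(\theta)+1$.
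\end{lemma}

\begin{proof}
Fix $\theta_1=0$ and let $x$ be the position of the new body. As $t\to0$, the old bodies stay apart by Lemma \ref{lem:pressure}. The equation of the new body then keeps $x$ away from them. So every limit consists of a coorbital configuration $\theta$ of $\mu$ and a zero $x_0$ of its $V'$.

Let $V'(x)\sim a(x-x_0)^k$ as $x\to x_0$, with $a\ne0$. The equations of the bodies $2,\dots,l$ determine their positions as analytic functions of $(x,t)$. The equation of body $1$ follows from the others by rotation invariance. What remains is an analytic equation $V'(x)+O(t)=0$. It has at most $k$ solutions near $x_0$, and they satisfy $x-x_0\preceq t^{1/k}$. This proves the first bound.

The derivative $\widetilde V'$ of the new potential has no zeros near the old bodies. Away from them,
\[
\widetilde V'(y)=V'(y)+O(t)+tf'(y-x),
\]
with an analytic error term. So it has at most $z(\theta)-k$ zeros outside a small neighborhood of $x_0$.

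Inside that neighborhood, put $\tau=t^{1/(k+2)}$, so that $x-x_0\prec\tau$. The last term dominates when $|y-x|\prec\tau$, and the first dominates when $|y-x|\succ\tau$. Finally, $\tau^{-k}\widetilde V'(x+\tau u)$ converges in $C^1_{\rm loc}(\R\setminus\{0\})$ to $au^k-u/|u|^3$. This limit has at most two zeros, and they are simple. The total is at most $z(\theta)-k+2\le z(\theta)+1$.
\end{proof}

\subsection{Choice of the masses}

\noindent\emph{Proof of Theorem \ref{thm:few}}:
We construct one sequence $\mu_1,\mu_2,\dots$, algebraically independent over the countable field generated by the coefficients of all the $D_l$. Sums over disjoint blocks are again algebraically independent. So all the vectors $\mu^\cP$ below are Morse.

\textbf{Step 1: the first $K$ masses.} Fix a large $K$, and put $t_s=2\pi s/K$. For $K$ unit masses at a regular polygon, the nontrivial eigenvalues of the Hessian of $W$ are
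\[
\sum_{s=1}^{K-1}f''(t_s)(1-\cos kt_s),\qquad 1\le k<K .
\]
Since $f''\ge g^3-1$, they are at least $A_k-K$, where $A_k$ is defined in the Appendix with $p=K$. They are positive by \eqref{Ak}. Together with Lemma \ref{lem:hall}, this shows that $\nu(\mu_1,\dots,\mu_K)=(K-1)!$ if $\mu_1,\dots,\mu_K$ are chosen close enough to $1$.

Let $\cQ$ be a partition of $\{1,\dots,K\}$ into $l$ blocks, and let $\theta$ be a coorbital configuration of $\mu^\cQ$. We claim that
\begin{equation}\label{zK}
z(\theta)=K\ \text{ if } l=K,\qquad z(\theta)<K\ \text{ if } l<K .
\end{equation}
For $l\le K/8$ this follows from $z\le7l$. Let $l>K/8$. The $l$ arcs which join each body to its $s$-th successor have total length $2\pi s$, so their reciprocals sum to at least $l^2/(2\pi s)$. Each mass is at least $M/(2K)$. Hence
\[
\sum_{i<j}\frac{\mu^\cQ_i\mu^\cQ_j}{d_{ij}}\ge\frac{M^2l^2}{8\pi K^2}\sum_{1\le s<l/2}\frac1s\ge C_0M^2
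\]
for large $K$. Lemma \ref{lem:z} gives $z(\theta)=l$, and \eqref{zK} follows.

\textbf{Step 2: the remaining masses.} Choose $\mu_{K+1},\mu_{K+2},\dots$ successively, each sufficiently small. Let $\cP$ be a partition of $\{1,\dots,N\}$ which induces $\cQ$ on $\{1,\dots,K\}$ and has $j$ blocks disjoint from that set. We claim that the configurations of $\mu^\cP$ can be assigned to those of $\mu^\cQ$ so that at most
\[
z^{(j)}=z(z+1)\cdots(z+j-1),\qquad z=z(\theta),
\]
are assigned to $\theta$, and each of them has at most $z+j$ zeros.

We use induction on $N$. If $\{N\}$ is a block, apply Lemma \ref{lem:add}. Otherwise, adding body $N$ is a small perturbation of a Morse vector. This preserves the number of configurations and does not increase their numbers of zeros. Only finitely many smallness conditions arise at each stage.

\textbf{Step 3: the count.} Take $m^{(n)}=(1,\epsilon\mu_1,\dots,\epsilon\mu_N)$ with $\epsilon$ so small that Proposition \ref{prop:count} applies. Read \eqref{formula} as a sum over partitions with a linear order on each block.

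Fix such a partition $\cQ$ of the first $K$ bodies, with $l$ blocks, and a configuration $\theta$ of $\mu^\cQ$. The other $s=N-K$ bodies form $K+l$ possibly empty lists, inserted before, between or after the members of the blocks of $\cQ$, and an unordered set of $j$ nonempty lists. By Step 2, the contribution of $(\cQ,\theta)$ is at most $s!$ times the coefficient of $X^s$ in
\[
(1-X)^{-K-l}\sum_{j\ge0}\frac{z^{(j)}}{j!}\Bigl(\frac X{1-X}\Bigr)^j=(1-X)^{z-K-l}(1-2X)^{-z}.
\]
As $N\to\infty$ with $K$ fixed, this bound is asymptotic to
\[
s!\,\frac{2^{s+K+l-z}s^{z-1}}{(z-1)!}\ \sim\ \frac{2^{N+l-z}}{(z-1)!}\,N^{z-K}\,(N-1)! .
\]
The number of pairs $(\cQ,\theta)$ does not depend on $N$. By \eqref{zK}, those with $l<K$ contribute $O(2^N(N-2)!)$. Each of the $(K-1)!$ pairs with $l=z=K$ contributes at most $(1+o(1))2^N(N-1)!/(K-1)!$. Therefore $\cN(m^{(n)})\le(1+o(1))2^N(N-1)!$, and Proposition \ref{prop:count} gives the matching lower bound. \hfill$\Box$

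\section{The number of central configurations with equal masses}\label{sec:many}

All masses are now $1$. Set
\[
\Lambda=\log n,\qquad \gamma=n^{-1/3},\qquad J=\lfloor n^{1/3}\Lambda^{-3}\rfloor .
\]
Fix a word $\sigma\in\{1,2\}^J$, and let $p=n-2\sum\sigma_a\sim n$. We look for a configuration, symmetric about the real axis, in which $p$ bodies nearly form a regular polygon. The other bodies form $2J$ clusters just outside it, the $a$-th cluster in the upper half plane having $\sigma_a$ bodies. All estimates are uniform in $\sigma$.

Let $\omega=e^{2\pi\ii/p}$. The polygon $(\omega^j)$ alone solves \eqref{cc} with
\[
\lambda=\frac14\sum_{s=1}^{p-1}\csc\frac{\pi s}p\sim\frac p{2\pi}\log p .
\]
With this $\lambda$, we seek a critical point of $\mathcal F=\frac\lambda2\sum|q_i|^2+\sum_{i<j}r_{ij}^{-1}$ for all $n$ bodies. Such a point has $q_c=0$ and solves \eqref{cc}.

\subsection{The polygon}

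Put its bodies at $Q_j=\omega^j+v_j$, where $v_j=\sum_{k\bmod p}\hat v_k\omega^{kj}$. Symmetry about the real axis means that the $\hat v_k$ are real. With $\langle k\rangle=\max(1,\operatorname{dist}(k,p\mathbb Z))$, define
\[
\|v\|=\sum_k\langle k\rangle|\hat v_k|,\qquad \|v\|_*=\sum_k\frac{|\hat v_k|}{\langle k\rangle}.
\]
Then $\max|v_j|\le\|v\|$, and $\|v\|_*\le C\max|v_j|$ by the Cauchy--Schwarz inequality. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:polygon}
For large $p$ and symmetric $v$ with $\|v\|\le1/2$,
\[
\lambda Q_j-\sum_{i\ne j}\frac{Q_j-Q_i}{|Q_j-Q_i|^3}=(\mathcal Lv)_j+\mathcal R(v)_j ,
\]
where $\mathcal L$ is a real linear automorphism of the space of symmetric vectors, and
\[
\|\mathcal L^{-1}w\|\le Cp^{-1}\|w\|_*,\qquad \|\mathcal R(v)\|_*\le C\lambda\|v\|^2 .
\]
\end{lemma}

If the polygon is replaced by a uniform circle of mass $p$, a body at radius $\rho>1$ has the potential
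\[
\Phi(\rho)=\frac\lambda2\rho^2+\frac p{2\pi}\int_0^{2\pi}\frac{dt}{|\rho-e^{\ii t}|}=\frac\lambda2\rho^2+p\sum_{k\ge0}b_k^2\rho^{-2k-1},\qquad b_k=4^{-k}\binom{2k}k .
\]
We have $\Phi''\ge\lambda$. Since $(2k+1)b_k^2\approx1$, we also have $\lambda\rho-\Phi'(\rho)\approx p/(\rho^2-1)$. So $\Phi$ has a unique minimum $R$, and $R-1\approx1/\Lambda$. Define $h$ by $4h^3\Phi''(R)=1$. Then
\begin{equation}\label{h}
h\preceq(n\Lambda)^{-1/3}\prec\gamma .
\end{equation}
Near $R$ we have $\Phi'''\preceq n\Lambda^4$. It follows that $h^2\Phi'(R+hx)=x/4+o(1)$ for bounded $x$.

\subsection{The clusters}

Put $\theta_0=0$ and $\theta_{J+1}=\pi$. The angles of the upper clusters range over the simplex
\[
\Delta=\{(\theta_1,\dots,\theta_J):\ \theta_{a+1}-\theta_a\ge\gamma\ \text{ for } 0\le a\le J\}.
\]
If $\sigma_a=1$, the cluster is one body at $(R+hx)e^{\ii\theta_a}$. We set $\xi_a=x$ and $H_a=x^2/8$. If $\sigma_a=2$, it consists of two bodies at
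\[
\bigl(R+h(x\pm u)\bigr)\,e^{\ii(\theta_a\pm hy/R)} ,
\]
and we set
\[
\xi_a=(x,u,y),\qquad H_a=\frac{x^2+u^2}4+\frac1{2\sqrt{u^2+y^2}} .
\]
In the two cases $H_a$ has the critical point $0$, respectively $(0,1,0)$. Its Hessian there is $\mathcal H_a=\frac14$, respectively $\operatorname{diag}(\frac12,\frac32,-\frac12)$. Fix a closed ball $\mathcal B_a$ about this point, independent of $n$, which the map $\xi\mapsto\xi-\mathcal H_a^{-1}\nabla H_a(\xi)$ sends into the concentric ball of half the radius.

The lower clusters are the mirror images of the upper ones. Derivatives of $\mathcal F$ in $\xi_a$ and $\theta_a$ are taken with all other bodies, including the mirror images, held fixed.

\medskip
\noindent\emph{Proof of Theorem \ref{thm:many}}:
Let $\mathcal X$ be the compact convex set of all $(v,\xi,\theta)$ with
\[
\|v\|\le C_1J\Lambda^2/n,\qquad \xi_a\in\mathcal B_a,\qquad \theta\in\Delta,
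\]
where $C_1$ is a large constant. For large $n$ it contains no collision. Let $G_j$ be the sum of $(Q_j-q)/|Q_j-q|^3$ over the bodies $q$ of all the clusters, and let $\tau_a=\partial\mathcal F/\partial\theta_a$. Consider the continuous map
\[
v\mapsto\mathcal L^{-1}\bigl(G-\mathcal R(v)\bigr),\qquad
\xi_a\mapsto\xi_a-h\,\mathcal H_a^{-1}\partial_{\xi_a}\mathcal F,\qquad
\theta\mapsto\Pi(\theta-\tau),
\]
where $\Pi$ is the nearest point projection onto $\Delta$.

\textbf{Step 1: the map preserves $\mathcal X$.} We have $\max|G_j|\le CJ\Lambda^2$. By Lemma \ref{lem:polygon}, the new $v$ has norm at most $CJ\Lambda^2/n+C\Lambda\|v\|^2$. This is at most $C_1J\Lambda^2/n$ if first $C_1$ and then $n$ are large.

Next consider a body in a cluster. Compare the force exerted on it by $Q_j$ with that of a uniform arc of unit mass and length $2\pi/p$ about $\omega^j$. They differ by $O((\|v\|+1/p)\Lambda^3)$. Hence
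\begin{equation}\label{err}
\text{the forces of the polygon and of the uniform circle differ by } O(J\Lambda^5).
\end{equation}
The other clusters exert a force $O(\sum_k(k\gamma)^{-2})=O(\gamma^{-2})$. By \eqref{h}, both quantities are $o(h^{-2})$. The distance inside a pair is $2h\sqrt{u^2+y^2}\,(1+o(1))$, with an error small in $C^1$. Therefore
\[
h\,\partial_{\xi_a}\mathcal F=\nabla H_a(\xi_a)+o(1),
\]
and the new $\xi_a$ lies in $\mathcal B_a$.

By Brouwer's theorem there is a fixed point. It satisfies the equations of the polygon and the equations $\partial_{\xi_a}\mathcal F=0$. Moreover $-\tau$ lies in the normal cone of $\Delta$ at $\theta$, which means that
\[
\tau_a=\kappa_{a-1}-\kappa_a,\qquad \kappa_a\ge0,\qquad \kappa_a=0\ \text{ unless }\ \theta_{a+1}-\theta_a=\gamma .
\]

\textbf{Step 2: all $\kappa_a$ vanish.} For two of the $2J$ clusters, at arc distance $d_{ab}$, put
\[
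T_{ab}=\sum_{i\in a,\ j\in b}\frac{|q_i||q_j|\sin(\arg q_j-\arg q_i)}{r_{ij}^3}=-T_{ba}.
\]
By \eqref{err}, $\tau_a=\sum_bT_{ab}+O(J\Lambda^5)$. Orient each pair so that its shorter arc runs counterclockwise from $a$ to $b$, choosing either arc for antipodal pairs. Since $h\prec\gamma$, oriented pairs satisfy
\[
-C\le T_{ab}\le Cd_{ab}^{-2},\qquad T_{ab}\ge\gamma^{-2}/C\ \text{ if } d_{ab}\le2\gamma .
\]
Let $P_a$ be the sum of these terms over the oriented pairs whose arc covers $(\theta_a,\theta_{a+1})$. As in Lemma \ref{lem:pressure}, $P_a-P_{a-1}=\sum_bT_{ab}$. So $P_a+\kappa_a$ changes by $O(J\Lambda^5)$ at each step, and by $O(J^2\Lambda^5)$ in all.

The points of $(0,\pi)$ at distance at least $1/J$ from $\theta_0,\dots,\theta_{J+1}$ form a set of measure at least $1$. Let $d_b$ be the arc distance from such a point to cluster $b$. The integral of $\sum_b1/d_b$ over this set is $O(J\Lambda)$, so at one of its points $\sum_b1/d_b\preceq J\Lambda$. For the interval $(\theta_a,\theta_{a+1})$ containing that point we have $\kappa_a=0$, because $1/J>\gamma$, and
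\[
P_a\le C\Bigl(\sum_b1/d_b\Bigr)^2\preceq J^2\Lambda^2 .
\]
Hence $P_a+\kappa_a\le O(J^2\Lambda^5)$ for every $a$.

If $\theta_{a+1}-\theta_a=\gamma$ for some $a$, then $P_a\ge\gamma^{-2}/C-CJ^2\approx J^2\Lambda^6$. (For $a=0$ or $a=J$, use a cluster and its mirror image.) This is a contradiction for large $n$. So $\tau=0$. Since $(\xi_a,\theta_a)$ are local coordinates for the bodies of cluster $a$, their equations hold. Those of the mirror images hold by symmetry, and we have a central configuration.

\textbf{Step 3: the count.} The shape determines the clusters. Their bodies are those beyond the largest jump in the ordered list of distances to the center of mass, and two of them form a pair exactly when their arguments differ by less than $\gamma/2$. Thus the shape determines the cyclic word of the $2J$ cluster sizes up to rotation and reversal. At most $4J$ words $\sigma$ give the same shape, so $\mathcal S(n)\ge2^J/(4J)$. \hfill$\Box$

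\section{Appendix}

Put $t_s=\pi s/p$ and
\[
A_k=\sum_{s=1}^{p-1}\frac{1-\omega^{ks}}{|1-\omega^s|^3}=\sum_{s=1}^{p-1}\frac{\sin^2kt_s}{4\sin^3t_s}.
\]
Then $A_k=A_{-k}=A_{p-k}$. We claim that for large $p$ and $2\le k\le p/2$,
\begin{equation}\label{Ak}
A_1=\lambda\sim\frac p{2\pi}\log p,\qquad A_k\ge\frac{pk^2}{\pi^3},\qquad A_k\ge\frac72\lambda .
\end{equation}
The first statement is the definition of $\lambda$, and the second comes from the term $s=1$. The second implies the third when $k>\log p$. For $k\le\log p$, keep the terms with $\min(t_s,\pi-t_s)\le1/(10k)$, for which $|\sin kt_s|\ge0.99\,k\sin t_s$. They give $A_k\ge(0.98-o(1))k^2\lambda$, which proves the claim. We also have
\begin{equation}\label{A2}
A_{k+1}+A_{k-1}-2A_k=\sum_s\frac{\cos2kt_s}{2\sin t_s}\le2\lambda .
\end{equation}

\noindent\emph{Proof of Lemma \ref{lem:polygon}}:
Write $Q_j-Q_{j+s}=\omega^j(1-\omega^s)(1+a^s_j)$, where
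\[
a_j^s=\sum_k\hat v_k\,\frac{1-\omega^{ks}}{1-\omega^s}\,\omega^{(k-1)j}.
\]
With $c_s=(1-\omega^s)/|1-\omega^s|^3$,
\begin{align*}
\frac{Q_j-Q_{j+s}}{|Q_j-Q_{j+s}|^3}&=c_s\omega^j(1+a_j^s)^{-1/2}(1+\bar a_j^s)^{-3/2}\\
&=c_s\omega^j\Bigl(1-\frac12a_j^s-\frac32\bar a_j^s\Bigr)+Y_j^s ,
\end{align*}
which defines $Y^s_j$. The constant terms sum to $\lambda\omega^j$, and $\mathcal R(v)=-\sum_sY^s$.

\textbf{The remainder.} The norm $|w|_1=\sum|\hat w_k|$ is submultiplicative and invariant under conjugation. Since $|1-\omega^{ks}|\le\langle k\rangle|1-\omega^s|$, we have $|a^s|_1\le\|v\|$. Hence
\[
|Y^s|_1\le C|1-\omega^s|^{-2}\|v\|^2 .
\]
Exchanging the two bodies of a pair gives $Y_j^{-s}=-Y^s_{j-s}$. So the $k$-th Fourier coefficient of $\mathcal R(v)$ is $-\frac12\sum_s(1-\omega^{-ks})\hat Y^s_k$, and
\[
\|\mathcal R(v)\|_*\le\frac12\sum_s|1-\omega^s|\,|Y^s|_1\le C\lambda\|v\|^2 .
\]

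\textbf{The linear part.} Summing the linear terms over $s$, with $\hat v_k$ real, gives
\[
\widehat{\mathcal Lv}_k=\Bigl(\lambda+\frac12A_k\Bigr)\hat v_k-\frac32(A_{k-1}-\lambda)\,\hat v_{2-k}.
\]
Thus $\mathcal L$ couples only the modes $1+k$ and $1-k$, for $0\le k\le p/2$. For $k=0$ it is multiplication by $3\lambda$, and for $k=1$ it is $\operatorname{diag}(\lambda+\frac12A_2,\lambda)$. For $2\le k<p/2$ it is
\[
\begin{pmatrix}\alpha_+&-\beta\\-\beta&\alpha_-\end{pmatrix},\qquad \alpha_\pm=\lambda+\frac12A_{k\pm1}>0,\qquad \beta=\frac32(A_k-\lambda).
\]
By \eqref{Ak} and \eqref{A2},
\[
\frac{\alpha_++\alpha_-}2\le\frac{A_k+3\lambda}2\le\frac{13}{14}A_k,\qquad \frac{15}{14}A_k\le\beta\le\frac32A_k .
\]
The determinant is at most $-\frac27A_k^2$, so the inverse has norm at most $C/A_k\le C/(pk^2)$. For $k=p/2$ the two modes coincide, and the multiplier is $\alpha_+-\beta\le-A_k/7$. In every case $\langle1\pm k\rangle\approx\max(1,k)$, and the bound on $\mathcal L^{-1}$ follows. \hfill$\Box$

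\end{document}
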